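\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Ac{\mathcal{A}} \def\Ec{\mathcal{E}} \def\Fc{\mathcal{F}}
\def\Oc{\mathcal{O}} \def\Pc{\mathcal{P}} \def\Qc{\mathcal{Q}}
\def\Uc{\mathcal{U}} \def\Wc{\mathcal{W}} \def\Xc{\mathcal{X}}
\def\cuc{\mathcal{CU}}
\def\Z{\mathbb{Z}} \def\D{\mathbb{D}} \def\C{\mathbb{C}}
\def\R{\mathbb{R}} \def\Hb{\mathbb{H}} \def\uc{\mathbb{S}^1}
\def\sm{\setminus} \def\ol{\overline} \def\eps{\varepsilon}
\def\al{\alpha} \def\be{\beta} \def\ga{\gamma} \def\la{\lambda}
\def\si{\sigma} \def\ta{\theta} \def\om{\omega}
\def\le{\leqslant} \def\ge{\geqslant}
\def\bd{\mathrm{Bd}} \def\phd{\mathrm{PHD}} \def\thu{\mathrm{Th}}
\def\area{\operatorname{area}} \def\dist{\operatorname{dist}}
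\def\Im{\operatorname{Im}} \def\db{\ol\partial}

\begin{document}

\title[Empty rational lamination]
{Cubic polynomials with empty rational lamination and the principal hyperbolic domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a polynomial with connected Julia set has a periodic cut attached to
each of its proper connected polynomial-like filled Julia sets. Thus, immediately
renormalizable cubic polynomials with empty rational lamination, whose free critical
point was known to be recurrent, do not exist. We then prove that a cubic polynomial
with connected Julia set and empty rational lamination lies in the closure of the
principal hyperbolic domain, provided that the multiplier of its non-repelling fixed
point avoids a certain meager subset of the unit circle of zero length.
\end{abstract}

\maketitle

\section{Introduction}

Basic notions of complex dynamics (see \cite{mil06}) are taken for granted.
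Let $P$ be a monic polynomial of degree at least two whose filled Julia set $K(P)$ is connected.
Two external rays with distinct rational arguments and a common landing point make up,
together with this point, a \emph{rational cut}; the cut is \emph{periodic} if both rays are.
A polynomial with no rational cuts is said to have \emph{empty rational lamination}.

In degree two, such polynomials are confined to the closure of the hyperbolic component of $z^2$.
The cubic counterpart of this component is the \emph{principal hyperbolic domain} $\phd_3$,
formed by the affine conjugacy classes of polynomials with both critical points in the
immediate basin of one attracting fixed point.
Blokh, Oversteegen and Timorin \cite{bot23} conjecture that a cubic polynomial with connected Julia set
and empty rational lamination represents a point of $\ol{\phd}_3$.
They study this question in the presence of a renormalization.

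\begin{dfn}[\cite{DH-pl}]\label{d:pl}
A proper holomorphic map $P:U_1\to U_0$ of degree $k\ge 2$ between Jordan disks $U_1\Subset U_0$
is \emph{polynomial-like (PL)}, and \emph{quadratic-like (QL)} if $k=2$.
Points whose orbits stay in $U_1$ form its \emph{filled Julia set} $K^*$.
If the map is a restriction of a polynomial $P$, we call $K^*$ a \emph{PL set} of $P$.
Following \cite{bot23}, we call components of $K(P)\sm K^*$ \emph{decorations}.
\end{dfn}

The main theorem of \cite{bot23} says that, if a cubic polynomial with empty rational lamination
has a connected QL set $K^*$, then the critical point outside $K^*$ is recurrent.
Our first result shows that no such polynomial exists. It holds in all degrees.

\begin{thm}\label{t:cuts}
Let $P$ be a polynomial with connected filled Julia set $K$, and let $K^*\ne K$ be a connected PL set of $P$.
Then the closure of every decoration $D$ meets $K^*$ in a single point $z$, and a rational cut at $z$
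separates $D$ from $K^*\sm\{z\}$.
All these points $z$ are eventually mapped to finitely many periodic orbits, and at least one of the cuts is periodic.
In particular, the rational lamination of $P$ is non-empty.
\end{thm}

Our second result concerns the conjecture itself, with no renormalization assumed.
Let $\Fc_\la$ be the plane of polynomials
$$
f_{\la,b}(z)=\la z+bz^2+z^3,\qquad b\in\C .
$$
Let $\Pc$ be the closure of the set of all $f_{\la,b}$ with $|\la|<1$ and both critical points
in the immediate basin of $0$, and set $\Pc_\la=\Pc\cap\Fc_\la$.
For $|\la|\le1$, the slice $\cuc_\la$ of the \emph{main cubioid} \cite{bopt14} consists of those $f\in\Fc_\la$
that have connected Julia set, no repelling periodic cutpoints, and multiplier $1$ at
every non-repelling periodic point other than $0$.
It is conjectured that $\cuc_\la=\Pc_\la$ (see \cite{bot22,bot23}).
A polynomial $f\in\Fc_\la$ is \emph{immediately renormalizable} if it has a QL set containing $0$.

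\begin{thm}\label{t:main}
There is a $\si$-compact set $\Xc\subset\uc$ of Lebesgue measure zero (hence meager) with the following property.
If $|\la|\le 1$ and $\la\notin\Xc$, then $\cuc_\la=\Pc_\la$, and all polynomials in $\Fc_\la\sm\Pc_\la$ are
immediately renormalizable.
\end{thm}

\begin{cor}\label{c:main}
A cubic polynomial with connected Julia set and empty rational lamination has a non-repelling fixed point.
If the multiplier of this point is not in $\Xc$, then the class of the polynomial belongs to $\ol{\phd}_3$.
\end{cor}

Thus the conjecture holds for almost every indifferent multiplier, and also for a Baire generic one,
in which case the fixed point is a Cremer point.
We do not prove it for all multipliers. The set $\Xc$ is not described arithmetically, and we do not know whether
it contains anything besides the roots of unity, which we include in it by definition.
By Theorem \ref{t:cuts}, a counterexample with multiplier in $\Xc$ cannot be immediately renormalizable.

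The closest earlier results are as follows.
By \cite{bot22}, the set $\cuc_\la$ is the union of $\Pc_\la$ and its bounded complementary components.
By \cite{bopt18,bcot21}, maps in such components carry invariant line fields on their Julia sets.
The absence of line fields in indifferent slices is still open, cf. \cite[Section 1.8.2]{dlz26}, and we do not use it.
The slices are well understood for $|\la|<1$ \cite{roe07,pt06}, for roots of unity \cite{zha22}, and for rotation
numbers of bounded type \cite{zak99,yz23}; the last two classes have measure zero in $\uc$.
For cubic polynomials in $\Fc_\la\sm\cuc_\la$ with connected Julia set, a periodic cut attached to $K^*$ is found in
\cite[Theorem 1.12]{bot22}. Limbs of attracting and parabolic Fatou components are described in \cite{ry22}.

Some of our tools have known sources.
The length estimate behind Theorem \ref{t:cuts} is a relative of the Pommerenke--Levin--Yoccoz type inequality of \cite{bot22},
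which requires periodic cuts to be given in advance.
For Theorem \ref{t:main} we use the motion of slices from \cite{bh88,pt06}.
We prove that it is conformal almost everywhere on the set where the free critical point is not attracted to $0$,
by means of a transfer operator determinant of the kind introduced in \cite{lsy91}.
This allows us to represent area in the slices by a bounded holomorphic function of $\la$ with values in a Hilbert space.
We then apply Fatou's theorem on boundary values, as Yoccoz \cite{yoc95} did to obtain Siegel disks for almost all quadratic multipliers.

\section{Preliminaries}\label{s:prelim}

We write $\bd(X)$ for the boundary of $X\subset\C$, and $\thu(X)$ for the union of a compact set $X$
and its bounded complementary components. The unit disk is $\D$, and the upper half-plane is $\Hb$.

\subsection{Rays and PL maps}\label{ss:pl}
Let $P$ be monic, with connected filled Julia set $K$ and Green function $G$.
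The external ray of argument $\ta$ is denoted by $R(\ta)$.
Rational rays land, periodic rays land at repelling or parabolic periodic points, and every repelling periodic point
is the landing point of a periodic ray \cite[\S18]{mil06}.
Landing of a periodic ray at a \emph{repelling} point is stable: for nearby polynomials, the ray with the same
argument lands at the continuation of this point \cite[Appendix B]{gm93}.

The hyperbolic metric of $\C\sm K$ is $|\nabla G|\,|dz|/G$.
By the Koebe theorem, on any bounded set we have, with some $c>0$,
\begin{equation}\label{e:koebe}
|\nabla G(z)|/G(z)\ge c/\dist(z,K).
\end{equation}

Let $K^*$ be a connected PL set of degree $k$.
By the Straightening Theorem \cite{DH-pl} and B\"ottcher's theorem, we may choose $U_0$ so that there is a quasiconformal homeomorphism
$$
\psi:\ol U_0\sm K^*\to\{1<|w|\le r\}
$$
conjugating $P$ on $\ol U_1\sm K^*$ with $w\mapsto w^k$.
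Let $U_n$ be the $n$-th preimage of $U_0$ under the PL map; then $\bigcap U_n=K^*$.

Two distinct rays $R(\al)$, $R(\be)$ landing in $K^*$, together with $K^*$, divide the plane into two \emph{sectors}
(see \cite[Section 5.2]{bot23}). The one containing the rays with arguments in $(\al,\be)$ is denoted by $S(\al,\be)$.

\subsection{Cubic parameter slices}
We identify $f_{\la,b}\in\Fc_\la$ with $b\in\C$.
The maximum of $G$ over the critical points is a continuous function of $(\la,b)$,
and its sublevel sets in $\ol\D\times\C$ are compact \cite{bh88}.
The facts about slices that we need are collected below.

\begin{thm}\label{t:known}
Let $|\la|\le 1$.
\begin{enumerate}
\item Polynomials in $\Fc_\la\sm\thu(\Pc_\la)$ are immediately renormalizable \cite[Theorem C]{bopt16}.
\item We have $\thu(\Pc_\la)=\cuc_\la$ \cite[Theorem 1.10]{bot22}.
\item If $|\la|<1$, then $\Pc_\la$ is a closed Jordan disk \cite{roe07,pt06}.
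\end{enumerate}
\end{thm}

For $|\la|\le1$, a QL set containing $0$ is connected, and immediate renormalizability is an open condition
\cite[Section 3.1]{bot23}.

\begin{lem}\label{l:lake}
Suppose that $\la\in\uc$ is not a root of unity, and $f$ lies in a bounded component $\Wc$ of $\Fc_\la\sm\Pc_\la$.
Then $K(f)$ is connected, all periodic rays of $f$ land at repelling points, and no two of them land together.
\end{lem}

\begin{proof}
Since $\Wc\subset\cuc_\la$, it suffices to rule out parabolic cycles.
Suppose that $f^n(z)=z$ and $(f^n)'(z)=1$.
Consider the function $(f_{\la,b}^n)'(w)$ on an irreducible component of the curve $\{f^n_{\la,b}(w)=w\}$
through the corresponding point.
If it is not constant, then some polynomial in $\Wc$ has an attracting cycle, contrary to the definition of $\cuc_\la$.
If it is constant, then every polynomial in $\Fc_\la$ has a parabolic cycle besides the irrationally indifferent point $0$.
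This requires two critical points with bounded orbits, which fails for large $b$.
\end{proof}

\section{Decorations and their arguments}\label{s:deco}

In this section, $P$ is a monic polynomial of degree $d$ as in Theorem \ref{t:cuts}.
Passing to an iterate, we assume that a fixed ray $R_0$ lands at a repelling fixed point in $K^*$.

\subsection{Arguments of decorations}
The \emph{$n$-tail} of a ray landing in $K^*$ is the part of the ray that starts at its last point on $\bd(U_n)$.
The $\psi$-image of the $0$-tail of $R_0$ is invariant under a branch of $w^{1/k}$.
Lifting it by the logarithm, we see that it lands at a fixed point of $w^k$ on $\uc$.
After a rotation of $\psi$, this point is $1$.

The $0$-tail of $R_0$ has $k^n$ pullbacks in $\ol U_n$ under $P^n$.
They are $n$-tails of external rays, and their $\psi$-images land at the $k^n$-th roots of unity, one at each.
Thus, for every $p$ in the set $\Gamma=\bigcup_n k^{-n}\Z/\Z$ we obtain a ray $R_p=R(\ta(p))$, whose $\psi$-image lands at $e^{2\pi ip}$.
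We have $P(R_p)=R_{kp}$.
The rays $R_p$ are disjoint, so the map $p\mapsto\ta(p)$ preserves the cyclic order.
Their landing points are all the iterated preimages in $K^*$ of a repelling point, and so are dense in $\bd(K^*)$.

By the boundary bumping theorem, the closure of a decoration $D$ meets $K^*$.
Since $D$ is connected and misses all $R_p$, and $\Gamma$ is dense, the set $\psi(D\cap U_0)$ accumulates on exactly one point
$e^{2\pi i x(D)}$ of $\uc$. Call $x(D)$ the \emph{argument} of $D$ (cf. \cite[Section 4.1]{bot23}), and set
$$
X=\{x(D): D\not\subset U_0\}.
$$

\begin{lem}\label{l:arg}
If $D\not\subset U_n$, then $D\cap\ol U_n$ contains a connected set that meets $\bd(U_n)$ and accumulates on $K^*$.
Moreover, $k^nx(D)\in X$. In particular, $X\ne\varnothing$ and $kX\subset X$.
\end{lem}

\begin{proof}
The set $D\cup K^*$ is a continuum. By boundary bumping, the component $Y$ of $(D\cup K^*)\cap\ol U_n$ containing $K^*$ has a point
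$y\in\bd(U_n)$, and the component $C$ of $Y\sm K^*$ containing $y$ accumulates on $K^*$.
The set $P^n(C)\subset K\sm K^*$ is connected and meets $\bd(U_0)$.
The decoration containing it has argument $k^nx(D)$.
\end{proof}

\subsection{Large decorations}
The main point is that the rays $R_p$ cannot pass between large decorations too often.

\begin{prop}\label{p:finite}
The set $X$ is finite.
\end{prop}

\begin{proof}
For $p\in\Gamma$, let $t_n(p)$ be the value of $G$ at the first point of the $n$-tail of $R_p$.
Then $t_2(p)=t_1(kp)/d$.
Let $\ga_p\subset \ol U_1$ be the arc of $R_p$ between the first points of its $1$-tail and its $2$-tail.
Its hyperbolic length in $\C\sm K$ is
$$
\ell(p)=\log t_1(p)-\log t_1(kp)+\log d .
$$
Since $t_1$ is bounded above, there is a constant $C$ such that
\begin{equation}\label{e:sum}
\sum_{j=0}^{N-1}\ell(k^jp)\le N\log d+C\qquad\text{whenever } k^Np=0 .
\end{equation}
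The Euclidean length of $\ga_p$ is at least $\dist(\bd(U_1),\bd(U_2))$.
By \eqref{e:koebe}, we can choose a positive $\eps<\dist(\ol U_1,\bd(U_0))$ so that $\ell(p)\ge2\log d$ whenever $\ga_p$ lies in
the $\eps$-neighborhood of $K$.
Call $p$ \emph{wide} if, on the contrary, some point $z_p\in\ga_p$ has $\dist(z_p,K)\ge\eps$.

We claim that, for some $\eta>0$, only finitely many wide points lie inside arcs of length less than $\eta$ with endpoints in $X$.
Otherwise there are distinct wide points $p_n$ inside arcs $I_n$ with endpoints in $X$ and $|I_n|\to0$.
Passing to a subsequence, assume that all $z_{p_n}$ are less than $\eps$ apart.
For a large $n$, the closed arc $I_n$ misses $p_1$ or $p_2$; say, it misses $p_1$.
The $0$-tails of $R_{p_1}$ and $R_{p_n}$ cut the annulus $\ol U_0\sm K^*$ into two parts.
The endpoints of $I_n$ separate $p_n$ from $p_1$. So, by Lemma \ref{l:arg}, each part contains a connected subset of $K$ that
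meets $\bd(U_0)$ and accumulates on $K^*$.
On the other hand, the segment $[z_{p_1},z_{p_n}]$ lies in $U_0\sm K$ and joins the two tails.
Some subsegment of it crosses one of the parts and separates $\bd(U_0)$ from $K^*$ in that part.
This contradiction proves the claim.

Suppose that $X$ is infinite. Then there are arbitrarily short nondegenerate arcs $I$ with endpoints in $X$.
Let $N$ be the least integer with $k^N|I|>2$.
The interior of $I$ contains two consecutive points of $k^{-N}\Z/\Z$, and one of them, $p$, satisfies $k^{N-1}p\ne0$.
The points $k^jp$, $0\le j<N$, are distinct.
The point $k^jp$ lies inside the arc $k^jI$, which has endpoints in $X$ and length at most $2k^{j+1-N}$.
By the claim, the number of wide points among the $k^jp$ is bounded by a constant $C'$ independent of $I$.
So the sum in \eqref{e:sum} is at least $2(N-C')\log d$. This is impossible for large $N$.
\end{proof}

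\subsection{Decorations define cuts}

\begin{proof}[Proof of Theorem \ref{t:cuts}]
Let $D$ be a decoration and $x=x(D)$.
By Lemma \ref{l:arg} and Proposition \ref{p:finite}, $k^{m+q}x=k^mx$ for some $m\ge0$ and $q\ge1$.
For large $n$, let $p^-_n$ and $p_n^+$ be the points of $(k^{-n}\Z/\Z)\sm\{x\}$ nearest to $x$ on the left and on the right,
and set $\ta_n^\pm=\ta(p_n^\pm)$.
The arcs $[\ta_n^-,\ta_n^+]$ decrease to an arc $[\al,\be]$, which a priori may be a point.
Since $k^{m+q}p^\pm_{n+q}=k^mp^\pm_n$, we have $d^{m+q}\ta^\pm_{n+q}=d^m\ta_n^\pm$.
It follows that
$$
d^{m+q}\al=d^m\al,\qquad d^{m+q}\be=d^m\be,\qquad |\ta_n^--\al|+|\ta_n^+-\be|=O(d^{-n}).
$$

Let $z_n^\pm$ be the first point of the $n$-tail of $R(\ta^\pm_n)$.
Both points are mapped by $P^n$ to the first point of the $0$-tail of $R_0$, so $G(z_n^\pm)$ is a constant multiple of $d^{-n}$.
Let $E_n^-$ be the short equipotential arc from $z_n^-$ to $R(\al)$, and let $E_n^+$ be the one from $z_n^+$ to $R(\be)$.
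These arcs have bounded hyperbolic length in $\C\sm K$, and $z_n^\pm$ approach $K^*$.
By \eqref{e:koebe}, the diameters of $E_n^\pm$ tend to zero.
The points $\psi(z_n^\pm)$ are at distance $O(k^{-n})$ from each other, and at distance comparable to $k^{-n}$ from $\uc$.
As $\psi$ is quasiconformal, the hyperbolic distance between $z_n^-$ and $z_n^+$ in $U_0\sm K^*$ is bounded.
Hence $|z_n^+-z_n^-|\to0$.
Therefore, the rational rays $R(\al)$ and $R(\be)$ land at the same point $z=\lim z_n^\pm\in K^*$, which depends only on $x$.

Choose $l$ with $D\not\subset U_l$. We have $D\subset S(\ta_n^-,\ta_n^+)$ for all large $n$.
The arc $E_n^-$ cuts $S(\ta_n^-,\al)$ into an unbounded part, which is disjoint from $K$, and a bounded part.
For large $n$, the boundary of the bounded part lies in the Jordan disk $U_l$, hence so does the part itself.
Thus $D$ is not contained in $S(\ta_n^-,\al)$. Similarly, it is not contained in $S(\be,\ta_n^+)$.
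We conclude that $\al\ne\be$ and $D\subset S(\al,\be)$.

Let $W\supset S(\al,\be)$ be the domain bounded by the cut $R(\al)\cup\{z\}\cup R(\be)$.
If $W$ meets $K^*$, then it meets the perfect set $\bd(K^*)$, and so contains infinitely many rays $R_p$.
However, $\ta(p)\in(\al,\be)$ is only possible for $p=x$.
Thus $W\cap K^*=\varnothing$, and $\ol D\cap K^*=\{z\}$.

By the proof of Lemma \ref{l:arg}, all sufficiently high images of $z$ are among the finitely many points that correspond to arguments from $X$.
Finally, $X$ contains a periodic argument. For it we can take $m=0$, and then the cut is periodic.
\end{proof}

\section{Motion of attracting slices}\label{s:motion}

Let $0<|\la|<1$ and $g=f_{\la,b}$. Denote by $\phi$ a Koenigs function of $g$.
It is holomorphic on the entire basin of $0$, with $\phi\circ g=\la\phi$ and $\phi'(0)\ne0$.

Suppose that $b\notin\Pc_\la$. Then the immediate basin $V(g)$ of $0$ contains exactly one critical point $\om_1$, and $g:V(g)\to V(g)$ has degree two.
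Let $\om_2$ be the other critical point, and set $v_i=g(\om_i)$. Counting preimages shows that $v_2\notin V(g)$.
There is a disk $\Delta\ni0$ with $\om_1\in\bd(\Delta)$ which $\phi$ maps conformally onto a round disk centered at $0$ \cite[\S8]{mil06}.
We normalize $\phi$ by $\phi(v_1)=1$, so that the round disk has radius $1/|\la|$.

Write $\Fc_\la\sm\Pc_\la=\Ac_\la\sqcup\Ec_\la$, where the open set $\Ac_\la$ consists of the parameters for which $\om_2$ is attracted to $0$.
Components of $\Ac_\la$ are called \emph{capture components}.

\subsection{Changing the multiplier}\label{ss:wring}
We recall a construction from \cite{bh88,pt06}. It applies to all $b\in\C$.
Define a $g$-invariant Beltrami coefficient $\nu$ as $\phi\ol{\phi'}/(\ol\phi\phi')$ on the basin of $0$, and as $0$ elsewhere.
For $\tau\in\Hb$, set $\la(\tau)=e^{2\pi i\tau}$, and suppose that $\la=\la(\si)$.
Let $H$ be the quasiconformal map with Beltrami coefficient $\frac{\tau-\si}{\tau-\ol\si}\,\nu$ such that $H(0)=0$ and $H(z)=z+c+O(1/z)$ at infinity.
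In the coordinates $\frac1{2\pi i}\log\phi$ it is, up to a translation, the real linear map that fixes $1$ and takes $\si$ to $\tau$.
Therefore,
$$
H\circ g\circ H^{-1}=f_{\la(\tau),\,h_{\si,\tau}(b)},\qquad\text{where}\quad h_{\si,\tau}(b)=b-3c ,
$$
and $h_{\tau,\tau'}\circ h_{\si,\tau}=h_{\si,\tau'}$.
In particular, the maps $h_{\si,\tau}$ are bijections, and they depend holomorphically on $\tau$.

So $h_\tau=h_{i,\tau}$ is a holomorphic motion of $\C$ over $\Hb$.
It is jointly continuous, each $h_\tau$ is quasiconformal, and its Beltrami coefficient $\mu_\tau\in L^\infty$ is holomorphic in $\tau$ \cite{br86}.
The motion respects the sets $\Pc_\la$, $\Ac_\la$ and $\Ec_\la$.
Since $H$ is conformal on the basin of infinity, the motion preserves the values of $G$ at the critical points
and the landing pattern of external rays.
The standard variational formula for $H$ gives
\begin{equation}\label{e:var}
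\frac{\partial h_{\si,\tau}(b)}{\partial\tau}\Big|_{\tau=\si}=-\frac{3\,I(b)}{\pi(\si-\ol\si)},\qquad
I(b)=\int_\C\frac{\nu(z)}{z}\,dA(z),
\end{equation}
where $dA$ is the area element.

The rest of this section is devoted to the following statement.

\begin{prop}\label{p:conf}
For every $\tau\in\Hb$, we have $\db h_\tau=0$ almost everywhere on $\Ec_{\la(i)}$.
\end{prop}

The difficulty is that the bifurcation locus in $\Ec_\la$ is not known to have zero area.

\subsection{Functions without zeros in the disk}
For $t\in\D$, set
$$
c(t)=\frac43\log\frac{2|1-t|}{1-|t|^2}+\frac{|1-t|}4\ge0 .
$$
If $0<t<1$, then $\log\frac2{1+t}\le\frac12\log\frac1t$ and $1-t\le\log\frac1t$, so $c(t)\le\frac{11}{12}\log\frac1t$.
Hence the set $\{t\in\D:|t|e^{c(t)}<1\}$ has a component $\Omega$ containing $[0,1)$.
Note that $c$ is bounded on $[0,1)$.

\begin{lem}\label{l:zero}
There is $M_0$ with the following property. Let $M\ge M_0$, $C\ge1$ and $j\ge0$.
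Suppose that $\delta$ is holomorphic on $\{|t|\le M\}$, has no zeros in $\ol\D$, and satisfies $|\delta|\le CM^j|\delta(0)|$.
Then $|t^j\delta(1)/\delta(t)|\le C^{c(t)}$ for all $t\in\Omega$.
\end{lem}

\begin{proof}
Let $z_1,\dots,z_n$ be the zeros of $\delta$ with $|z_l|\le M^{1/4}$, listed with multiplicity.
Write $\delta=\delta_1\prod\be_l$, where $\be_l(t)=M(t-z_l)/(M^2-\ol z_lt)$.
The function $u=\log\bigl(CM^j|\delta(0)/\delta_1|\bigr)$ is non-negative by the maximum principle, and is harmonic for $|t|<M^{1/4}$. Moreover,
$$
u(0)+\sum\log(M/|z_l|)=u_0,\qquad\text{where } u_0=\log(CM^j).
$$
So $u(0)\le u_0$ and $n\le\frac43u_0/\log M$.
Let $t\in\D$. Harnack's inequality gives $u(t)-u(1)\le C_0M^{-1/4}|1-t|\,u_0$ with an absolute constant $C_0$.
The maximum of $|z-1|/|z-t|$ over $|z|\ge1$ equals $2|1-t|/(1-|t|^2)$. Hence
$$
\log\left|\frac{\be_l(1)}{\be_l(t)}\right|\le\log\frac{2|1-t|}{1-|t|^2}+C_0M^{-1/4}|1-t| .
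$$
Adding up, we obtain $\log|\delta(1)/\delta(t)|\le c(t)u_0/\log M\le c(t)(j+\log C)$ if $M$ is large.
It remains to use the definition of $\Omega$.
\end{proof}

\subsection{Conformality off the capture components}

\begin{lem}\label{l:dbar}
If $|\la|>0$ is sufficiently small, then the distributional derivative $\db I$ on $\Fc_\la\sm\Pc_\la$ is a bounded function that vanishes on $\Ec_\la$.
\end{lem}

\begin{proof}
Choose $L\ge1$ so that $|g'|\le L$ on $K(g)$ for all $g=f_{\la,b}$ with $|\la|\le1$ and $K(g)$ connected.
Fix $M\ge\max(M_0,2L)$, and let $|\la|<1/M$. One more smallness condition on $\la$ appears in Step 2.
We work in a disk $\Oc\Subset\Fc_\la\sm\Pc_\la$. Constants may depend on $\la$ and $\Oc$, but not on $b\in\Oc$.

Call $b$ \emph{generic} if the points $0$ and $g^n(\om_i)$, where $n\ge0$ and $i=1,2$, are all distinct.
The set $\Fc_\la\sm\Pc_\la$ is connected, and $\om_2$ escapes for large $b$.
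So each coincidence between these points occurs only on a discrete set of parameters.

Set $T=\{z\in\Delta:|\phi(z)|<2\}$. Then $g(\ol T)\subset T$, the orbit of $v_1$ lies in a compact subset of $T$, and $\ol T$ contains no critical points.
For $b\in\Ac_\la$, let $j=j(b)\ge1$ be the least integer with $g^j(v_2)\in T$, and set $\Psi(b)=\phi(v_2)$.

Define rational functions $\Theta_m$ by pushing forward the quadratic differential $dz^2/z$:
$$
\Theta_0(z)=\frac1z,\qquad\Theta_{m+1}(w)=\sum_{g(z)=w}\frac{\Theta_m(z)}{g'(z)^2}.
$$
For $m\ge1$ we have $\Theta_m=O(z^{-2})$ at infinity.
Set $r_{i,m}=\Theta_m(\om_i)/g''(\om_i)$.
Suppose that there are no coincidences up to time $m$. Then, by induction, $\Theta_m$ has at most simple poles, located at $0$ and at the points $g^n(v_i)$ with $0\le n<m$, and
\begin{equation}\label{e:res}
\operatorname{Res}_{g^n(v_i)}\Theta_m=r_{i,m-1-n}/(g^n)'(v_i).
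\end{equation}
Put $\rho_i(t)=\sum_m r_{i,m}t^m$, and, for generic $b\in\Ac_\la$, put
$$
\kappa=-\pi\,\frac{\Psi\,\ol{\Psi'}}{\ol\Psi\,\phi'(v_2)},\qquad s_t(b)=\kappa\,t^{j+1}\rho_2(t).
$$
Here $\Psi'=d\Psi/db$. For $b\in\Ec_\la$, put $s_t(b)=0$.

\smallskip
\noindent\textbf{Step 1.} \emph{Let $I_m=\int_{g^{-m}(T)}z^{-1}\nu\,dA$. Off a discrete set of parameters,
$\db I_m$ is the coefficient of $t^m$ in $s_t/(1-t)$.}
\smallskip

Since $\nu$ is invariant, $I_m=\int_T\nu\,\Theta_m\,dA$. We compute this in the coordinate $u=\phi(z)$, in which $\nu=u/\ol u$.
Expansion in Fourier series shows that holomorphic functions on $\{|u|\le2\}$ are annihilated by $u/\ol u$, and that
$$
\int_{|u|<2}\frac u{\ol u}\,\frac{dA(u)}{u-p}=\Lambda(p):=\pi p\log^+\frac4{|p|^2}.
$$
The function $\Lambda$ is continuous, and $\db\Lambda$ equals $-\pi p/\ol p$ for $|p|<2$ and $0$ for $|p|>2$.
The poles $0$ and $g^n(v_1)$ have constant $u$-coordinates and holomorphic residues, so their contribution to $I_m$ is holomorphic in $b$.
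The pole $g^n(v_2)$ contributes only if $b\in\Ac_\la$ and $j\le n<m$.
By \eqref{e:res}, its contribution is
$$
\frac{r_{2,m-1-n}}{\la^n\phi'(v_2)}\,\Lambda(\la^n\Psi),
$$
whose $\db$-derivative is $\kappa\,r_{2,m-1-n}$. Summation over $n$ proves Step 1.

\smallskip
For a point $z$ attracted to $0$ such that $g(z),g^2(z),\dots$ are not critical, define
$$
A(t,z)=(1-t)\sum_{n\ge0}\frac{g^n(z)}{(g^n)'(g(z))}\,t^n,\qquad
B(t,z)=\sum_{n\ge0}\frac{g^n(z)^2}{(g^n)'(g(z))}\,t^n .
$$
Since $g^n(z)/(g^n)'(g(z))=\phi(z)/\phi'(g(z))+O(\la^n)$, both functions are holomorphic for $|t|<1/|\la|$.
They are also holomorphic in $(b,z)$ when $z$ is near $g^{-1}(\ol T)$.
For generic $b\in\Ac_\la$, set
$$
A_i(t)=A(t,\om_i),\qquad B_i(t)=B(t,\om_i),\qquad\delta=A_1B_2-A_2B_1 .
$$

\noindent\textbf{Step 2.} \emph{For generic $b\in\Ac_\la$, the functions $A_1$ and $\delta$ have no zeros in $\ol\D$, and
$\rho_2=A_1/(3\delta)$. Moreover, $|s_1(b)|=\pi/3$.}
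\smallskip

Apply the residue theorem to $\Theta_mY/g'$, where $Y(z)=z$ or $Y(z)=z^2$. By \eqref{e:res}, the sum of the finite residues is
$$
\sum_{i=1,2}\ \sum_{n=0}^m r_{i,m-n}\,\frac{Y(g^n(\om_i))}{(g^n)'(v_i)} .
$$
The behavior at infinity shows that this sum is $1/3$ if $m=0$ and $Y=z^2$, and is $0$ otherwise.
Hence, as formal power series,
$$
\rho_1A_1+\rho_2A_2=0,\qquad\rho_1B_1+\rho_2B_2=1/3,
$$
and so $\rho_2\delta=A_1/3$.

The Fatou component $W$ containing $\om_2$ is not periodic. So it contains no poles of $\Theta_m$, and the sets $g^{-m}(W)$ are disjoint.
Therefore, $\sum_m\int_W|\Theta_m|\,dA\le\int_{K(g)}|z|^{-1}dA<\infty$.
By the mean value property, $\rho_2$ converges absolutely on $\ol\D$.
Thus $\delta$ has no zeros in $\ol\D$ provided that $A_1$ has none.

If $|\la|,|b|\le1/4$, then the disk $|z|<1/2$ contains both critical points and is attracted to $0$. So in our case $|b|>1/4$.
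In the coordinate $\zeta=bz/\la$, the map $g$ is $\la(\zeta+\zeta^2+\la b^{-2}\zeta^3)$, and $\om_1$ is located at $\zeta=-1/2+O(\la)$.
The numbers $x_n=g^n(\om_1)/(g^n)'(v_1)$ therefore satisfy $x_1/x_0=1/2+O(\la)$ and $x_{n+1}/x_n=1+O(\la^n)$ for $n\ge1$, with absolute constants.
It follows that $A_1(t)=\om_1(1-t/2+O(\la))$ on $\ol\D$. We take $\la$ so small that this never vanishes.

Let $\tilde\phi=\lim\la^{-n}g^n$, which is a multiple of $\phi$.
Differentiating in $b$, we get $\frac d{db}[\tilde\phi(v_i)]=\tilde\phi'(v_i)B_i(1)$.
Also, $\la A_i(1)=\phi(v_i)/\phi'(v_i)$. Hence $B_i(1)=\la A_i(1)\frac d{db}\log\tilde\phi(v_i)$, and
$$
\delta(1)=\la A_1(1)A_2(1)\,\Psi'/\Psi=A_1(1)\,\Psi'/\phi'(v_2).
$$
Thus $\rho_2(1)=\phi'(v_2)/(3\Psi')$, and $|s_1|=\pi/3$.

\smallskip
\noindent\textbf{Step 3.} \emph{For generic $b\in\Ac_\la\cap\Oc$ and $|t|\le M$, we have $|\delta(t)|\le CM^j|\delta(0)|$.}
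\smallskip

The number $\delta(0)=\om_1\om_2(\om_2-\om_1)$ is bounded away from zero on $\Oc$. Set
$$
F(t,z)=A_1(t)B(t,z)-B_1(t)A(t,z),\qquad Y_t(z)=A_1(t)z^2-(1-t)B_1(t)z .
$$
Then $F(t,\om_1)=0$, $F(t,\om_2)=\delta(t)$, and
$$
F(t,z)=Y_t(z)+t\,F(t,g(z))/g'(g(z)).
$$
Put $y=g^j(\om_2)\in g^{-1}(T)\sm T$. Applying the last equation $j$ times, we get
\begin{equation}\label{e:delta}
\delta(t)=\sum_{n=0}^{j-1}\frac{t^n\,Y_t(g^n(\om_2))}{(g^n)'(v_2)}+\frac{t^j}{(g^{j-1})'(v_2)}\cdot\frac{F(t,y)}{g'(y)} .
\end{equation}
The only critical point in $g^{-1}(\ol T)$ is $\om_1$. It is simple, and $F$ vanishes there.
So $F/g'$ is bounded on $g^{-1}(\ol T)$, uniformly in $|t|\le M$ and $b\in\Oc$. Likewise, $Y_t$ is uniformly bounded on $K(g)$.

By compactness, there is $\eps>0$ such that the $\eps$-disk around any point of $g^{-1}(\ol T)\sm T$ lies in the basin of $0$
and is disjoint both from its own forward images and from the orbit of $v_1$.
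Pull back the $\eps$-disk around $y$ along $v_2,g(v_2),\dots,g^{j-1}(v_2)=y$.
No pullback contains $\om_1$. No pullback contains $\om_2$ either: otherwise the disk would contain a point $g^n(\om_2)$ with $n<j$,
and $y$ is a forward image of this point.
Thus we get a univalent branch of $g^{-(j-1)}$ with values in the uniformly bounded set $K(g)$.
By the Cauchy estimate, $|(g^{j-1})'(v_2)|\ge c_0>0$, and hence $|(g^n)'(v_2)|\ge c_0L^{n+1-j}$ for $n<j$.
As $M\ge2L$, Step 3 follows from \eqref{e:delta}.

\smallskip
\noindent\textbf{Step 4.} \emph{We have $\db I=s_1$ on $\Oc$.}
\smallskip

By Step 2, for generic $b\in\Ac_\la$,
$$
s_t=s_1\cdot t\cdot\frac{A_1(t)}{A_1(1)}\cdot\frac{t^j\delta(1)}{\delta(t)} .
$$
By Step 3 and Lemma \ref{l:zero}, the functions $s_t$ are bounded on $\Oc$, uniformly for $t$ in compact subsets of $\Omega$ and uniformly for $t\in[0,1)$.
In particular, the Cauchy estimates near $t=0$ bound the functions $\db I_m$ from Step 1 by $C_1^{m+1}$, with some constant $C_1$.
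The functions $I_m$ are uniformly bounded, and discrete sets are removable for bounded functions.
So Step 1 holds on all of $\Oc$ in the sense of distributions, and for small $t$ we may sum it up:
\begin{equation}\label{e:abel}
\db\Bigl((1-t)\sum_{m\ge0}t^mI_m\Bigr)=s_t .
\end{equation}
Paired with a test function, both sides of \eqref{e:abel} are holomorphic on $\Omega$.
Hence \eqref{e:abel} holds for all $t\in[0,1)$.
Since $I_m\to I$ boundedly, the expression in parentheses converges boundedly to $I$ as $t\to1^-$.
Also, $s_t\to s_1$ boundedly almost everywhere. This proves Step 4 and the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:conf}]
Let $\Im\si$ be large.
The derivative at $\tau=\si$ of the Beltrami coefficient of $h_{\si,\tau}$ is the $\db$-derivative of the vector field \eqref{e:var}.
By Lemma \ref{l:dbar}, it vanishes almost everywhere on $\Ec_{\la(\si)}$.
Since $h_{\si,\tau}=h_\tau\circ h_\si^{-1}$, the modulus of this Beltrami coefficient at $h_\si(b)$ is
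$|\mu_\tau-\mu_\si|/|1-\ol\mu_\si\mu_\tau|$, evaluated at $b$.
So the holomorphic map $\tau\mapsto\mu_\tau\in L^\infty(\Ec_{\la(i)})$ has zero derivative when $\Im\tau$ is large.
Therefore, it is constant, and it equals $\mu_i=0$.
\end{proof}

\section{Capture components}\label{s:capt}

The motion $h_\tau$ is not conformal on capture components.
We now show that, for suitable $\tau$, a definite part of the area of each of them is covered by disks that do move conformally.

\subsection{Parametrization}
Let $V_\la$ be the basin of $0$ for $q(z)=\la z+z^2$.
For $g\in\Fc_\la\sm\Pc_\la$, both $g|_{V(g)}$ and $q|_{V_\la}$ are conformally conjugate to $z(z+\la)/(1+\ol\la z)$ on $\D$.
Let $\eta_g:V(g)\to V_\la$ be the resulting conjugacy.
It matches the normalized Koenigs functions, and so depends holomorphically on $(\la,b)$.

Let $\Uc$ be a capture component. Its polynomials are hyperbolic, so the least $k$ with $g^k(v_2)\in V(g)$ is constant on $\Uc$.
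Define a holomorphic map $\chi:\Uc\to V_\la$ by $\chi(b)=\eta_g(g^k(v_2))$.
The next lemma is standard (cf. \cite{roe07,zak99}).

\begin{lem}\label{l:param}
The map $\chi$ is a conformal isomorphism.
\end{lem}

\begin{proof}
Fix $b\in\Uc$. Let $W\ni\om_2$ and $W'\ni v_2$ be Fatou components.
The map $\eta_g\circ g^k:W'\to V_\la$ is conformal.
For $x\in V_\la$, choose a compactly supported diffeomorphism $\ga_x$ of $W'$ taking $v_2$ to the point that corresponds to $x$.
We can do this continuously in $x$, with $\ga_{\chi(b)}=\mathrm{id}$.
Replace $g$ by $\ga_x\circ g$ on $W$.
No orbit visits $W$ twice, so the new map has a bounded invariant Beltrami coefficient supported on the iterated preimages of $W$.
Straightening it, with the normalization of Section \ref{ss:wring}, gives a polynomial $f_{\la,s(x)}$.
The map $s:V_\la\to\Ac_\la$ is continuous and $s(\chi(b))=b$, so $s(V_\la)\subset\Uc$.
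The straightening is conformal on the forward orbit of $W'$, which implies that $\chi\circ s=\mathrm{id}$.
Hence $s$ is injective, open and holomorphic. By the identity theorem, $s\circ\chi=\mathrm{id}$ on $\Uc$.
\end{proof}

\subsection{Bubbles}
In the rest of this section, $\phi$ and $\Delta$ refer to $q$, whose critical point and critical value are $\om$ and $v$; as before, $\phi(v)=1$.
The disk $q(\Delta)=\{z\in\Delta:|\phi(z)|<1\}$ has two univalent pullbacks, $\Delta$ and $\Delta'$, both with $\om$ on the boundary.
The orbit of $v$ lies in $\Delta$, so all iterated pullbacks of $\Delta'$ are univalent.

\begin{dfn}
The disks $\Delta$, $\Delta'$ and all iterated pullbacks of $\Delta'$ are called \emph{bubbles}.
A point $\tau\in\Hb$ is \emph{thick} if $\Im\tau<1/100$ and all nonzero vectors of the lattice $\Z+\tau\Z$ have length at least $\sqrt{\Im\tau}$.
\end{dfn}

Bubbles are pairwise disjoint. Each of them is the image of $\D$ under a branch of $q^{-m}\circ(\phi|_\Delta)^{-1}$.
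For $\la=\la(\tau)$, these branches continue over the simply connected space $\Hb\times\D$.
Thus the bubbles are the images of univalent maps $e_{l,\tau}:\D\to V_{\la(\tau)}$, $l=1,2,\dots$, which are holomorphic in $\tau$.

\begin{lem}\label{l:thick}
If $x\in\R$ is irrational, then $x+iy$ is thick for some arbitrarily small $y>0$.
\end{lem}

\begin{proof}
The Ford disks $\{\tau:|n\tau-m|^2<\Im\tau\}$, where $m/n$ is a reduced fraction, are open and pairwise disjoint.
The closure of each meets $\R$ only at $m/n$.
So a vertical segment ending at $x$ cannot lie in their union.
\end{proof}

\begin{lem}\label{l:bubbles}
There is an absolute constant $C$ such that, if $\tau$ is thick and $s:V_{\la(\tau)}\to\C$ is univalent, then
$$
\area s(V_{\la(\tau)})\le C\sum_l\area s(e_{l,\tau}(\D)).
$$
\end{lem}

\begin{proof}
Set $\zeta=\frac1{2\pi i}\log\phi:V_\la\sm\phi^{-1}(0)\to\C/\Z$.
On each component of $q^{-n}(\Delta)$, the function $\phi$ is a proper map onto the disk of radius $|\la|^{-n-1}$.
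Its critical points are iterated preimages of $\om$. They are simple, and $\zeta$ maps them to the lattice $\Z+\tau\Z$.

Let $\Pi$ be the closed Voronoi cell of $0$ for this lattice, and set $a=\sqrt{\Im\tau}$.
It is convex and symmetric, has area $a^2$, and contains the disk of radius $a/2$ centered at $0$. Hence it lies in the concentric disk of radius $a$.
The interior of $2\Pi$ contains no nonzero lattice points and embeds in $\C/\Z$.
For every $y$ with $\zeta(y)$ in the lattice, let $C_y\subset C'_y$ be the components containing $y$ of the $\zeta$-preimages of
$\zeta(y)+\Pi$ and of the interior of $\zeta(y)+2\Pi$.
The cells $C_y$ cover $V_\la\sm\phi^{-1}(0)$ and have disjoint interiors.
Either $(\zeta-\zeta(y))/a$ or its square root is a conformal coordinate $w$ on $C_y'$.
By the Koebe distortion theorem, $|ds/dw|$ varies on $C_y$ by at most an absolute factor.

Consider the half-disk $\{|\zeta-\zeta(y)|<a/2,\ \Im(\zeta-\zeta(y))>0\}$, on which $|\phi|<|\phi(y)|$.
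Each of its lifts to $C_y$ occupies a definite part of the $w$-area of $C_y$.
So it suffices to show that one of these lifts lies in a bubble.

The orbit of $y$ enters $\Delta$, where $\phi$ is injective. So $q^n(y)=q^m(v)$ for some $m,n\ge0$; take $n$ minimal.
The lift $\Sigma$ of the half-disk at $q^m(v)$ lies in $q(\Delta)$. If $n=0$, we are done.
Otherwise, by minimality, $q^{n-1}(y)$ either equals $\om$ or belongs to $\Delta'$.
In both cases, it lies on the boundary of the pullback of $\Sigma$ contained in $\Delta'$.
Pulling this set back along the orbit of $y$ gives the required lift.
\end{proof}

\section{Indifferent slices}\label{s:final}

\subsection{Area as a Hilbert norm}
Let $\Ec$ be the set of parameters in $\Ec_{\la(i)}$ with $G(\om_2)\le1$, and let $\Uc$ run over the capture components in $\Fc_{\la(i)}$.
Let $\chi_{\Uc,\tau}$ be the isomorphism of Lemma \ref{l:param} for the component $h_\tau(\Uc)$.
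The map $(\tau,b)\mapsto(\tau,\chi_{\Uc,\tau}(b))$ is a holomorphic injection, so its inverse is holomorphic.
Hence the univalent maps
$$
\be_{\Uc,l,\tau}=\chi_{\Uc,\tau}^{-1}\circ e_{l,\tau}:\D\to h_\tau(\Uc)
$$
depend holomorphically on $\tau$. Set
$$
\mathbf v(\tau)=\Bigl(\partial h_\tau|_\Ec,\ (\be'_{\Uc,l,\tau})_{\Uc,l}\Bigr)\in L^2(\Ec)\oplus\bigoplus_{\Uc,l}L^2(\D).
$$

\begin{lem}\label{l:fatou}
For almost every $x\in\R$, the vectors $\mathbf v(x+iy)$ converge in norm as $y\to0^+$.
\end{lem}

\begin{proof}
By Proposition \ref{p:conf}, the Jacobian of $h_\tau$ equals $|\partial h_\tau|^2$ almost everywhere on $\Ec$.
So $\|\mathbf v(\tau)\|^2$ is the total area of the disjoint sets $h_\tau(\Ec)$ and $\be_{\Uc,l,\tau}(\D)$.
These sets lie in the locus where $G\le1$ at both critical points, which is bounded uniformly in $\tau$.
Thus $\mathbf v$ is bounded.

The maps $h_\tau$ are holomorphic in $\tau$ and locally bounded in $W^{1,2}_{\mathrm{loc}}$, so $\partial h_\tau\in L^2_{\mathrm{loc}}$ is holomorphic in $\tau$.
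The other coordinates of $\mathbf v$ are holomorphic too. Hence $\mathbf v$ is a bounded holomorphic function with values in a separable Hilbert space.
By Fatou's theorem for such functions \cite[Chapter 4]{rr85}, it has non-tangential limits in norm almost everywhere.
\end{proof}

\subsection{Bounded complementary components}
Theorem \ref{t:cuts} keeps each individual parameter away from bounded components of the limit slice.

\begin{lem}\label{l:leave}
Let $x\in\R$ be irrational, $\la_*=e^{2\pi ix}$, and let $\Qc$ be a closed disk in a bounded component of $\Fc_{\la_*}\sm\Pc_{\la_*}$.
Let $Z$ be either a single point of $\Ec$ or a capture component $\Uc$.
Then $h_\tau(Z)\cap\Qc=\varnothing$ for all $\tau\in\Hb$ close to $x$.
\end{lem}

\begin{proof}
Otherwise there are $\tau_n\to x$ and $b_n\in h_{\tau_n}(Z)$ with $b_n\to b\in\Qc$.
Set $g_n=f_{\la(\tau_n),b_n}$ and $f=f_{\la_*,b}$.
If $Z$ is a parameter for which $\om_2$ escapes, then $G(\om_2)$ has the same positive value for all $g_n$.
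By continuity, $K(f)$ is disconnected, contrary to Lemma \ref{l:lake}.

In the remaining cases, polynomials from $Z$ have connected Julia sets and, by Theorem \ref{t:known}, are immediately renormalizable.
By Theorem \ref{t:cuts}, a polynomial from $Z$ has two periodic rays $R(\al)\ne R(\be)$ that land together.
If $Z=\Uc$, then this holds throughout $Z$ with the same $\al$ and $\be$, since all polynomials in $\Uc$ are hyperbolic.
Hence $R(\al)$ and $R(\be)$ land together for every $g_n$.
For $f$, by Lemma \ref{l:lake}, they land at distinct repelling points. This contradicts the stability of landing.
\end{proof}

\begin{prop}\label{p:full}
For almost every $\la_*\in\uc$, the set $\Fc_{\la_*}\sm\Pc_{\la_*}$ has no bounded components.
\end{prop}

\begin{proof}
Let $\la_*=e^{2\pi ix}$, where $x$ is irrational and satisfies the conclusion of Lemma \ref{l:fatou}.
Suppose that a bounded component exists, and take a closed disk $\Qc$ in it.
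By Lemma \ref{l:thick}, there are thick points $\tau_n=x+iy_n\to x$. The vectors $\mathbf v(\tau_n)$ converge in norm to some $\mathbf v_*$.

The set $\Pc$ is closed, and all polynomials $f_{\la_*,b}$ with $b\in\Qc$ have connected Julia sets.
So, for large $n$, the disk $\Qc$ is disjoint from $\Pc_{\la(\tau_n)}$, and $G(\om_2)\le1$ for all $f_{\la(\tau_n),b}$ with $b\in\Qc$.
In other words, $\Qc$ is covered by $h_{\tau_n}(\Ec)$ and the components $h_{\tau_n}(\Uc)$.

Let $\pi_n$ be the orthogonal projection that restricts the first coordinate to $\Ec\cap h_{\tau_n}^{-1}(\Qc)$ and keeps the coordinates
with indices $(\Uc,l)$ only if $h_{\tau_n}(\Uc)$ meets $\Qc$.
Apply Lemma \ref{l:bubbles} to the maps $\chi^{-1}_{\Uc,\tau_n}$ for all these $\Uc$. With a constant $C$ independent of $n$, we get
$$
\area\Qc\le C\,\|\pi_n\mathbf v(\tau_n)\|^2\le C\bigl(\|\pi_n\mathbf v_*\|+\|\mathbf v(\tau_n)-\mathbf v_*\|\bigr)^2 .
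$$
By Lemma \ref{l:leave} and dominated convergence, $\|\pi_n\mathbf v_*\|\to0$.
Thus $\area\Qc=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\Xc$ consist of the roots of unity and all $\la\in\uc$ with $\thu(\Pc_\la)\ne\Pc_\la$.
It has measure zero by Proposition \ref{p:full}.
If $|\la|\le1$ and $\la\notin\Xc$, then both claims of the theorem follow from Theorem \ref{t:known}.

It remains to show that $\Xc$ is $\si$-compact. Let $\la\in\uc$ be different from the roots of unity.
By Lemma \ref{l:lake} and Theorem \ref{t:cuts}, polynomials in bounded components of $\Fc_\la\sm\Pc_\la$ are not immediately renormalizable,
while those in the unbounded component are.
So $\la\in\Xc$ if and only if some $f_{\la,b}\notin\Pc$ is not immediately renormalizable.
The set of all such $(\la,b)\in\uc\times\C$ is the intersection of an open set and a closed set.
Hence it is $\si$-compact, and so is its projection to $\uc$.
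\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Suppose that all three fixed points are repelling. Then each of them is the landing point of exactly one periodic ray, which must be fixed.
But a cubic polynomial has only two fixed rays.
So the polynomial is affinely conjugate to some $f\in\Fc_\la$ with $|\la|\le1$, where $\la$ is the multiplier in question.
By Theorem \ref{t:cuts}, the map $f$ is not immediately renormalizable.
If $\la\notin\Xc$, then $f\in\Pc_\la$ by Theorem \ref{t:main}, and the class of $f$ belongs to $\ol{\phd}_3$.
\end{proof}

\end{document}
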